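\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\numberwithin{equation}{section}

\begin{document}

\title{On the asymptotic enumeration of graphs with a given number of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost all graphs are asymmetric, and by a recent theorem of Su and Xia almost all vertex-transitive graphs are Cayley graphs. We settle the whole range between these two results. For every divisor $k\ge 2$ of $n$, all but an exponentially small proportion of the graphs on $n$ vertices with $k$ orbits of equal length have a semiregular automorphism group, and we obtain an asymptotic formula for their number that is uniform in $k$. For digraphs the orbits need not be assumed to have equal length. For graphs this assumption cannot be removed.

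These results rest on two bounds. Up to conjugacy there are only $2^{o(kn)}$ permutation groups of degree $n$ that are $2$-closed and have $k$ orbits, and any group with $k$ orbits lies in only $2^{o(kn)}$ groups that are $2$-closed. The second bound also yields a theorem of Babai--Godsil type for arbitrary permutation groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All groups, graphs and digraphs are finite, and there are no loops. The \emph{orbits} of a graph or digraph are the orbits of its full automorphism group on the vertices.

\begin{definition}
A permutation group is \emph{semiregular} if all its point stabilisers are trivial. A graph or digraph is \emph{$k$-Cayley} if it admits a semiregular group of automorphisms with $k$ orbits.
\end{definition}

The $1$-Cayley graphs are the Cayley graphs, and every graph on $n$ vertices is $n$-Cayley.

A recurring expectation in algebraic graph theory is that a typical graph has no more symmetry than it is forced to have. The oldest instance goes back to P\'olya and to Erd\H{o}s and R\'enyi \cite{ER}: almost all graphs are asymmetric, and there are $(1+o(1))2^{\binom n2}/n!$ unlabelled graphs on $n$ vertices.

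Babai, Godsil, Imrich and Lov\'asz conjectured a corresponding statement for the Cayley graphs on a given group $R$ (see \cite{BG}). It says that, outside two families of groups, almost all of them have automorphism group $R$. Morris and Spiga \cite{MS} proved the version for digraphs. Morris, Moscatiello and Spiga \cite{MMS} dealt with the automorphisms of undirected Cayley graphs that fix the orbits of a normal subgroup, and Xia and Zheng \cite{XZ1} completed the proof. Gan, Spiga and Xia \cite{GSX} extended the result to $k$-Cayley graphs on a given group, for fixed $k$.

In those results the semiregular group is given in advance. It is harder to show that prescribing the number of orbits is enough to make such a group appear. For one orbit this is the conjecture of McKay and Praeger \cite{MP}, which has just been proved.

\begin{theorem}[Su and Xia, \cite{SX}]\label{thm:SX}
Almost all vertex-transitive graphs, and almost all vertex-transitive digraphs, are $1$-Cayley.
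\end{theorem}

Thus the typical symmetry of a graph with $k$ orbits is known for $k=1$ and for $k=n$. Our first theorem covers all the other divisors of $n$ at once. For a group $R$, let $\mathbf c(R)=(|R|+|\{x\in R\mid x^2=1\}|)/2$.

\begin{theorem}\label{main1}
Let $n=kq$ with $k\ge2$. The number of isomorphism classes of graphs on $n$ vertices that have $k$ orbits, each of length $q$, is
\[
\bigl(1+O(2^{-n/40})\bigr)\sum_{R}\frac{2^{q\binom k2+k(\mathbf c(R)-1)}}{k!\,q^{k-1}\,|\Aut(R)|},
\]
where $R$ runs over the isomorphism types of groups of order $q$. The number of isomorphism classes of digraphs on $n$ vertices that have exactly $k$ orbits, of any lengths, is
\[
\bigl(1+O(2^{-n/40})\bigr)\sum_{R}\frac{2^{kn-k}}{k!\,q^{k-1}\,|\Aut(R)|}.
\]
In both cases the automorphism group is semiregular for all but a proportion $O(2^{-n/40})$ of the classes. The implied constants are absolute.
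\end{theorem}

For $k=n$ the first formula is that of P\'olya. One might expect the hypothesis on the orbit lengths to be unnecessary for graphs as well. However, without it the analogue of the McKay--Praeger conjecture already fails for $k=2$.

\begin{proposition}\label{prop:false}
Fix an even integer $k$, and let $n=kq$, where $q\to\infty$ through the odd multiples of $2k-1$. Then almost no graph on $n$ vertices with exactly $k$ orbits is $k$-Cayley.
\end{proposition}

When $k$ does not divide $n$ there are no $k$-Cayley digraphs, but we can still find the rate of growth. Let $g(n,k)$ be the maximum of $\sum_{i,j}\gcd(q_i,q_j)$ over the partitions $n=q_1+q_2+\cdots$ with at most $k$ parts.

\begin{theorem}\label{main2}
Uniformly for $1\le k\le n$, the number of isomorphism classes of digraphs on $n$ vertices with at most $k$ orbits is $2^{g(n,k)+o(n+k^2)}$.
\end{theorem}

A single group with $k$ orbits preserves at most $2^{kn}$ digraphs, so the difficulty lies in the number of groups. There are too many of them for a direct count. Indeed, Xia and Zheng \cite{XZ2} found $2^{\Omega(n\log n)}$ conjugacy classes of minimally transitive groups alone. Morris and Spiga \cite[Section 8.4]{MS} suggested that the transitive $2$-closed groups might be far fewer. (A group is \emph{$2$-closed} if it contains every permutation that preserves its orbits on ordered pairs. Automorphism groups of digraphs have this property.) We need an estimate of this kind for every number of orbits.

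\begin{theorem}\label{main3}
There is an absolute constant $C$ such that the following hold for all $n\ge4$ and $k\ge1$, with $s=Ckn/\sqrt{\log\log n}$.
\begin{enumerate}
\item The $2$-closed subgroups of $\Sym(n)$ with at most $k$ orbits form at most $2^s$ conjugacy classes.
\item A subgroup of $\Sym(n)$ with at most $k$ orbits is contained in at most $2^s$ subgroups of $\Sym(n)$ that are $2$-closed.
\end{enumerate}
\end{theorem}

For example, part (1) with $k=3$ shows that there are only $2^{o(n)}$ edge-transitive graphs on $n$ vertices. Part (2) determines, up to a factor $2^{o(kn)}$, the probability in the Babai--Godsil problem for an arbitrary permutation group, with no restriction on its stabilisers. Write $e(G)$ for the number of orbits of $G$ on $2$-subsets.

\begin{corollary}\label{cor:BG}
Let $R<\Sym(n)$ have $k$ orbits, and let $\mu$ be the minimum of $e(R)-e(G)$ over the groups $G$ with $R<G\le\Sym(n)$. The proportion of $R$-invariant graphs whose automorphism group is larger than $R$ is $2^{-\mu+o(kn)}$.
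\end{corollary}

To prove Theorem~\ref{main3}, we divide the orbits into blocks of at most polylogarithmic size. We count the actions on the blocks in Section~\ref{sec:top}. In Section~\ref{sec:kernel} we recover the orbits on pairs from the kernel $N$ of this action. Much as in \cite{MMS}, the ``large'' and ``small'' orbits of $N$ call for different arguments. Section~\ref{sec:graphs} contains the enumeration of graphs and digraphs.

The closest earlier work is \cite{SX}, where the orbital partitions of minimally transitive groups are counted. We take several ideas from there: describing $N$ through the kernels of its irreducible constituents, with the help of Minkowski's bound; passing to a Sylow subgroup in order to count invariant orbits; and estimating kernels of restriction maps in cohomology. The count in Section~\ref{sec:top} is in the spirit of Jaikin-Zapirain and Pyber \cite{JP}. The new difficulty is that one kernel must serve all the orbits, although it may be large on some and trivial on others, and that the groups need not be minimal in any sense. We overcome this by choosing the block size through an averaging argument, and by controlling the quotient through its composition length instead of its order. The proof depends on the classification of finite simple groups, but not on Theorem~\ref{thm:SX}.

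\subsection{General notation}
Logarithms are to base $2$, and maps are composed from left to right. Implied constants are absolute, and $o(\cdot)$ refers to $n\to\infty$, uniformly in the other parameters. We write $G^\Delta$ for the group induced by $G$ on $\Delta$. The orbits of $G$ on ordered pairs are its \emph{orbitals}, and $r(G)$ is their number. We write $\lambda(G)$ for the composition length of $G$. Since simple groups are $2$-generated, $G$ is generated by $2\lambda(G)$ elements. A \emph{giant} is a group $\Alt(m)$ or $\Sym(m)$ in its natural action, with $m\ge7$.

We bound the number of objects of a given kind by describing each of them in stages. A piece of information can be \emph{recorded in $s$ bits} if there are at most $2^s$ possibilities for it, given what has been recorded earlier. Choices that depend only on recorded information are made by a fixed rule, and cost nothing.

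We shall use the following known results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item There are $2^{O(\log^2m)}$ conjugacy classes of primitive groups of degree $m$ \cite{PS}. Each such group $X$ has $\lambda(X)=O(\log m)$ \cite{GPRV}.
\item If $X$ is primitive of degree $m$, then its point stabilisers have composition length $O(\log^2m)$. If $X$ is not a giant, then $\log|X|=O(m^{2/3})$ \cite{Ma}.
\item If $L\le\Sym(b)$ is transitive and $b\ge2$, then $\log|\norm{\Sym(b)}L:L|=O(b/\sqrt{\log b})$ \cite[Theorem 1.7]{GMP}.
\item A finite subgroup of $\mathrm{GL}_m(\mathbb Q)$ has order at most $(2m)!$ (Minkowski; see \cite{Se}).
\item Every subgroup of $\Sym(m)$ has a subgroup with the same orbits that is generated by at most $\log m$ elements (Lov\'asz; see \cite{XZ2}).
\item If a $p$-group is transitive on a set $I$ of size $p^a>1$, then every submodule of $\mathbb F_pI$ is generated by $O(p^a/\sqrt{a(p-1)})$ elements \cite{KN,Tr}.
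\end{enumerate}
\end{theorem}

Part (2) is read off from Mar\'oti's theorem. This says that, with four exceptions, either $|X|<m^{1+\log m}$, or $\Alt(t)^a\le X\le\Sym(t)\wr\Sym(a)$ acts on $a$-tuples of $j$-subsets. In the second case a point stabiliser has a normal subgroup $(\Alt(j)\times\Alt(t-j))^a$ of index at most $4^aa!$, and $a\le\log m$.

\section{Subgroups, partitions and invariant orbits}\label{sec:lemmas}

This section contains three counting lemmas. The first shows that a group of small composition length has few subgroups of small index, and few cohomology classes that vanish on such a subgroup.

\begin{lemma}\label{lem:length}
Let $H$ be a group with $\lambda(H)\le\lambda$, and let $J\le H$ have index at most $n$.
\begin{enumerate}
\item We have $\lambda(J)\le\lambda+O(\log^2n)$.
\item There are at most $m\lambda$ subgroups of index $m$ on whose cosets $H$ induces a giant.
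\item A subgroup of $H$ of index less than $\kappa$ can be recorded in $O((\lambda+\log^2\kappa)\kappa^{2/3}\log\kappa)$ bits.
\item If $Z$ is an $H$-module that is cyclic as a group, and $|Z|\le n$, then the kernel of the restriction $\HH^2(H,Z)\to\HH^2(J,Z)$ has order $2^{O((\lambda+\log^2n)\log^2n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join $H$ to $J$ by a chain of subgroups, each maximal in the one before. By Theorem~\ref{known}(2), a step of index $m$ increases the composition length by $O(\log^2m)$. This gives (1).

In (2), the kernel of the action is the centraliser of a chief factor isomorphic to $\Alt(m)$, so there are at most $\lambda$ possible kernels. A giant of degree $m$ has exactly $m$ subgroups of index $m$.

For (3), use a chain of at most $\log\kappa$ maximal subgroups. Giant steps are covered by (2). For any other step, record the primitive group $X$ up to conjugacy, and the images in $X$ of a generating set. The bound follows from (1) and Theorem~\ref{known}(1),(2).

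For (4), recall from the Lyndon--Hochschild--Serre spectral sequence that if $L\unlhd H$, then the kernel of restriction to $L$ has order at most
\begin{equation}\label{eq:LHS}
|\HH^2(H/L,Z^L)|\cdot|\HH^1(H/L,\HH^1(L,Z))|.
\end{equation}
Also $|\HH^1(L,M)|\le|M|^{2\lambda(L)}$ for every module $M$. If $T$ is simple, then $|\HH^2(T,Z)|\le|Z|^2$. This is clear if $T$ is cyclic. Otherwise $T$ acts trivially on $Z$, and its Schur multiplier is $2$-generated. Induction along a composition series, using \eqref{eq:LHS}, now gives $\log|\HH^2(X,Z)|=O(\lambda(X)^2\log|Z|)$ for every group $X$ acting on a cyclic group $Z$.

Suppose that $J$ is maximal of index $m$, and let $L$ be its core. Then $\lambda(H/L)=O(\log m)$, so the logarithm of \eqref{eq:LHS} is $O((\lambda+\log m)\log m\log n)$. A class that vanishes on $J$ vanishes on $L$. For general $J$, multiply these bounds along a chain and use (1).
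\end{proof}

\begin{lemma}\label{lem:partition}
If a group has at most $u$ orbits on a set $\Theta$ with $|\Theta|\ge2$, then an invariant partition of $\Theta$ can be recorded in $O(u\log^2|\Theta|)$ bits.
\end{lemma}

\begin{proof}
Start with the partition into singletons. Repeatedly name a pair of points that should be joined but is not yet joined, and pass to the invariant partition generated. Consider the sum of $1+\log|O|$ over the orbits $O$ on the current set of classes. Each step either merges two orbits into one that is no longer than either, or at least halves the length of one orbit. So the sum decreases by at least $1$, and there are at most $u(1+\log|\Theta|)$ steps.
\end{proof}

The last lemma says that local data spread along long orbits can be invariant, up to a group of local changes, in only a few ways. It is a variant of an estimate in \cite{SX}. Put $\varepsilon(m)=(\log 2m)^{-1/3}$.

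\begin{lemma}\label{lem:invariant}
Let $\Lambda\to I$ be a surjection of $H$-sets, with fibres $\Lambda_i$, and let $K\unlhd H$ act trivially on $I$. Consider the action of $H$ on the set $\prod_{i\in I}\Lambda_i$ of sections. An $H$-orbit of sections on which $K$ is transitive can be recorded in
\[
O\Bigl(\sum_{i\in I}\varepsilon(|i^H|)\log|\Lambda_i|\Bigr)\quad\text{bits.}
\]
\end{lemma}

\begin{proof}
Call such orbits \emph{good}. The orbit of $x$ is good exactly when $H=KH_x$. We use the following reduction repeatedly. Suppose that the image of a good orbit under an equivariant map has been recorded, and choose a point $x'$ in the image. The good orbits with this image correspond to the good orbits of $(H_{x'},K_{x'})$ on the preimage of $x'$. Moreover $H_{x'}$ and $H$ induce the same group on $I$. In particular, we may treat the orbits on $I$ one at a time. So assume that $H$ is transitive on $I$, and that $m=|I|>1$.

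Write $m=\prod p^{a_p}$, and choose $p$ so that $s=a_p(p-1)$ is largest. Then $\log m\le s\sum_{j\le s}j^{-1}\log(j+1)$, so $s^{-1/2}=O(\varepsilon(m))$. Let $P$ be a Sylow $p$-subgroup of $H$. Every good orbit contains a section $x$ such that $P_x$ is a Sylow subgroup of $H_x$. Comparing orders in $H=KH_x$ gives $P=(P\cap K)P_x$. Hence it suffices to count the good orbits of $(P,P\cap K)$.

The orbits of $P$ on $I$ have length at least $p^{a_p}$. Changing notation and using the reduction again, we may assume that $H$ is a $p$-group transitive on $I$, with $|I|=p^a$ and $a(p-1)\ge s$. It remains to record a good orbit in $O(|I|s^{-1/2}\log|\Lambda_i|)$ bits.

If $x$ lies in a good orbit, then $H_x$ is transitive on $I$, so the values of $x$ lie in a single orbit on $\Lambda$. After recording this orbit, which takes $\log|\Lambda_i|$ bits, we may assume that $H$ is transitive on $\Lambda$. Factor $\Lambda\to I$ into $\log_p|\Lambda_i|$ equivariant maps with fibres of size $p$. By the reduction, it suffices to treat the case $|\Lambda_i|=p$.

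In that case $H$ acts on $\Lambda$ as a subgroup of $C_p\wr\Sym(I)$. The sections form an affine space over $\mathbb F_pI$, and $K$ acts as the group of translations by a submodule $M$. The good orbits are the $H$-invariant cosets of $M$. If there are any, their number is $|(\mathbb F_pI/M)^H|$. This trivial module is a quotient of a submodule of $\mathbb F_pI$, so by Theorem~\ref{known}(6) it has dimension $O(|I|s^{-1/2})$.
\end{proof}

\section{The action on the blocks}\label{sec:top}

We now begin the proof of Theorem~\ref{main3}(1), and we assume that $n$ is large. A $2$-closed group is determined by its orbitals. By Theorem~\ref{known}(5), applied to the action on pairs, every permutation group of degree $n$ has a subgroup with the same orbitals and at most $2\log n$ generators. So it is enough to record the orbitals of a group $G$ as in the next paragraph. Since we are counting conjugacy classes, we are free to relabel the points as we go.

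\begin{notation}\label{not}
Let $G\le\Sym(\Omega)$, where $|\Omega|=n$. Suppose that $G$ has at most $k$ orbits and is generated by $d=\lfloor3\log n\rfloor$ elements. For each orbit $\Delta$, fix a maximal chain of block systems from $\{\Delta\}$ down to the singletons. A \emph{step} is a pair of consecutive systems $\Lambda,\Lambda'$ in one of these chains. We write $\beta$ for the size of the blocks of $\Lambda$, and $m$ for the number of blocks of $\Lambda'$ inside a block of $\Lambda$. We write $X$ for the primitive group of degree $m$ induced by a block stabiliser.

Given $\kappa$, a step is \emph{high} if $\beta\ge\kappa$. Let $\Sigma$ be the partition of $\Omega$ reached by taking all the high steps, so that its blocks have size less than $\kappa$. Let $Y=G^\Sigma$, let $N$ be the kernel of $G\to Y$, and let $\mathcal B$ be the set of $N$-orbits on $\Omega$.
\end{notation}

We build $Y$ by adjoining the systems $\Lambda'$ one high step at a time. At each step, the kernel of the new action over the old one is a subdirect product of $|\Lambda|=|\Delta|/\beta$ copies of a normal subgroup of $X$. For an unlucky value of $\kappa$, the length $\lambda(Y)$ may exceed $n/\kappa$ by a logarithmic factor. We cannot afford this, so we average over $\kappa$.

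\begin{lemma}\label{lem:kappa}
There is an integer $\kappa$ with $\log^{12}n\le\kappa\le4\log^{24}n$ for which $\lambda(Y)=O(n/\kappa)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{known}(1), $\lambda(Y)=O(\sum|\Delta|\beta^{-1}\log m)$, the sum being over the high steps. Let $t=\lceil12\log\log n\rceil$, and sum $\kappa\lambda(Y)$ over $\kappa=2^t,2^{t+1},\dots,2^{2t}$. A given step contributes $O(|\Delta|\min\{1,4^t/\beta\}\log m)$.

In one chain, the steps with $\beta\le4^t$ have $\sum\log m\le2t$. The others have $\sum4^t\beta^{-1}\log\beta=O(t)$, because successive values of $\beta$ differ by a factor of at least $2$. So the total is $O(nt)$, and one of the $t+1$ values of $\kappa$ is as required.
\end{proof}

We fix this value of $\kappa$ from now on. By Lemma~\ref{lem:length}(1),
\begin{equation}\label{eq:length}
\lambda(J)=O(n/\kappa)\quad\text{whenever }J\le Y\text{ and }|Y:J|\le n.
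\end{equation}

\begin{proposition}\label{prop:top}
Up to relabelling, the action of $Y$ on $\Sigma$ and on $\mathcal B$ can be recorded in $O(kn/\log n)$ bits.
\end{proposition}

\begin{proof}
The orbit lengths, the numbers $m$ and the value of $\kappa$ take $O(k\log^2n)$ bits. Consider a high step. Let $G_0$ be the group induced on the systems already treated, which has been recorded. Let $G_1$ be the group induced on these together with $\Lambda'$, and let $K$ be the kernel of $G_1\to G_0$. Fix a generating $d$-tuple of $G_0$. By Gasch\"utz's lemma, it lifts to a generating $d$-tuple of $G_1$.

\smallskip
\noindent\textsc{Case 1: $X$ is not a giant.} Record $X$ up to conjugacy, and label $\Lambda'$ so that $G_1^{\Lambda'}\le X\wr\Sym(\Lambda)$. The lifts take $d|\Lambda|\log|X|=O(d|\Delta|\beta^{-1/3})$ bits.

\smallskip
\noindent\textsc{Case 2: $X$ is a giant and $K=1$.} Now $G_1\cong G_0$, and $\Lambda'$ is a coset space of a subgroup of index $m$ in a block stabiliser of $G_0$. By Lemma~\ref{lem:length}(2), this subgroup takes $O(\log n)$ bits.

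\smallskip
\noindent\textsc{Case 3: $X$ is a giant and $K\ne1$.} The derived subgroup $K'$ is subdirect in $\Alt(m)^\Lambda$. It is therefore a direct product of full diagonal subgroups, one for each part of a $G_0$-invariant partition of $\Lambda$. Record this partition by Lemma~\ref{lem:partition}, and label $\Lambda'$ so that the diagonal subgroups are the standard ones. The normaliser of $K'$ in $\Sym(m)^\Lambda$ contains $K'$ with index at most $2^{|\Lambda|}$. So the lifts can be recorded modulo $K'$ in $d|\Lambda|$ bits, and this determines $G_1$.

\smallskip
Summing over the high steps gives $O(k\log^3n+dn\kappa^{-1/3})$ bits. Finally, each $Y$-orbit on $\mathcal B$ is a coset space of a subgroup of index less than $\kappa$ in the stabiliser of a point of $\Sigma$. By Lemma~\ref{lem:length}(3) and \eqref{eq:length}, these subgroups take $O(kn\kappa^{-1/3}\log\kappa)$ bits in all.
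\end{proof}

\section{The kernel, and its ``large'' and ``small'' orbits}\label{sec:kernel}

We keep Notation~\ref{not}. Every $B\in\mathcal B$ has size less than $\kappa$. Put
\[
P=\prod_{B\in\mathcal B}N^B\le\Sym(\Omega),\qquad E=PG.
\]
Then $P\unlhd E$, $P\cap G=N$ and $E/P\cong Y$. Our first aim is to record the overgroup $E$.

\begin{lemma}\label{lem:E}
Up to relabelling the points in each member of $\mathcal B$, the group $E$ can be recorded in $O(kn/\sqrt{\log\kappa})$ bits.
\end{lemma}

\begin{proof}
Choose one $B$ from each $Y$-orbit on $\mathcal B$. Record $|B|$ and the transitive group $L=N^B$, in $O(\kappa^3)$ bits. Then record the homomorphism $Y_B\to\norm{\Sym(B)}L/L$ induced by $G_B$. By \eqref{eq:length} and Theorem~\ref{known}(3), this takes $O((n/\kappa)\cdot\kappa/\sqrt{\log\kappa})$ bits.

Fix a transversal for $Y_B$ in $Y$, and use lifts of its elements to $G$ to identify the other members of $B^Y$ with $B$. With these labels, the homomorphism determines, modulo $L$, the bijection that any element of $G$ with given image in $Y$ induces from one member of $B^Y$ to another. Hence $E$ is determined.
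\end{proof}

Inside $P$, the orbitals of $N$ depend only on certain identifications between quotients of the groups $N^B$.

\begin{definition}
A \emph{flag} is a pair $f=(B,D)$, where $B\in\mathcal B$ and $D$ is the kernel of $N$ on a nontrivial irreducible submodule of $\mathbb QB$. We call $D$ the \emph{type} of $f$. Put $Q_f=N^B/D^B$ and $Z_f=\mathbf Z(Q_f)$. For $x\in P$, write $x_f$ for the image of $x$ in $Q_f$. If $f$ and $f'$ have the same type $D$, let $\pi_{ff'}$ be the natural isomorphism $Q_f\to N/D\to Q_{f'}$. Put
\[
\widehat N=\{x\in P\mid (x_f)^{\pi_{ff'}}=x_{f'}\text{ for all flags }f,f'\text{ of the same type}\}.
\]
\end{definition}

We identify $f$ with $(B,D^B)$. In this way the set of flags is known once $E$ is known, although we do not yet know which flags have the same type. The group $E$ acts on the flags, with $P$ acting trivially. There are at most $n$ flags, and they form at most $k\kappa$ orbits. The group $Z_f$ is cyclic, because $Q_f$ has a faithful irreducible representation. It has order at most $|B|$, because it is semiregular on the $D$-orbits in $B$.

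On the sum of all irreducible submodules of $\mathbb Q\Omega$ with a given kernel, each element of $\widehat N$ acts as some element of $N$ does. So $\widehat N$ commutes with every $N$-endomorphism of $\mathbb Q\Omega$, and hence has the same orbitals as $N$ (compare \cite{SX}). As $G$ normalises $\widehat N$, the group
\[
\widehat G=\widehat NG
\]
has the same orbitals as $G$. It is this group that we shall record.

By Theorem~\ref{known}(4), the sum of $\log|Q_f|$ over the flags on a given $B$ is $O(|B|\log\kappa)$. Let $H\le E$ have at most $k$ orbits on $\Omega$. At most $k\sqrt n$ points lie in $H$-orbits shorter than $\sqrt n$, and a member of $\mathcal B$ that meets any other $H$-orbit has at least $\sqrt n/\kappa$ images under $H$. Therefore
\begin{equation}\label{eq:sum}
\sum_f\varepsilon(|f^H|)\log|Q_f|=O\bigl(n\log\kappa\,(\log n)^{-1/3}+k\sqrt n\log\kappa\bigr)=O\bigl(kn(\log n)^{-1/4}\bigr).
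\end{equation}

\begin{proposition}\label{prop:pi}
Given $E$, the partition of the flags by type and the isomorphisms $\pi_{ff'}$ can be recorded, up to conjugation by $P$, in $O(kn(\log n)^{-1/4})$ bits.
\end{proposition}

\begin{proof}
Choose a model $Q$ for each isomorphism class of groups $Q_f$. Let $\Theta$ be the set of pairs $(f,\varphi)$, where $\varphi$ is an isomorphism from $Q_f$ to its model. Then $\log|\Theta|=O(\kappa^3)$. An element $g\in E$ induces isomorphisms $c_g\colon Q_f\to Q_{f^g}$. So $E\times\prod_Q\Aut(Q)$ acts on $\Theta$ by
\[
(f,\varphi)\mapsto(f^g,c_g^{-1}\varphi\alpha),\qquad g\in E,\ \alpha\in\Aut(Q),
\]
and it has at most $k\kappa$ orbits.

For flags $f,f'$ of the same type, write $(f,\varphi)\equiv(f',\varphi')$ if $\varphi=\pi_{ff'}\varphi'$. Write $(f,\varphi)\approx(f',\varphi')$ if this equation holds up to an inner automorphism of $Q$. The relation $\equiv$ is invariant under $G\times\prod_Q\Aut(Q)$. Since $P$ induces inner automorphisms on each $Q_f$, the relation $\approx$ is invariant under $E\times\prod_Q\Aut(Q)$. We record $\approx$ by Lemma~\ref{lem:partition}, in $O(k\kappa^7)$ bits. This includes the partition by type.

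Select one $\approx$-class for each type, and let $\Lambda$ be the union of the selected classes. The fibre of $\Lambda$ over $f$ has size at most $|Q_f|$. For each type, take one $\equiv$-class inside the selected class. Together these form a section $x$ of $\Lambda$ over the set of flags, and $x$ determines all the $\pi_{ff'}$.

Let $H$ be the group of all permutations of $\Lambda$ given by the displayed formula, where $\alpha$ may now depend on the type of $f$. Every $g\in E$ occurs, for suitable $\alpha$. Let $K\unlhd H$ consist of the permutations that arise with $g\in P$; for these, every $\alpha$ is inner. The groups $H$ and $K$ depend only on recorded information.

For each $g\in G$, the automorphisms $\alpha$ can be chosen so that $x$ is fixed. As $E=PG$, we have $H=KH_x$. By Lemma~\ref{lem:invariant} and \eqref{eq:sum}, the orbit $x^K$ can be recorded within the stated bound. This orbit determines the $\pi_{ff'}$ up to conjugation by $P$.
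\end{proof}

After relabelling by an element of $P$, we may take the $\pi_{ff'}$, and hence $\widehat N$, to be known. Let $E_0$ be the subgroup of $E$ that preserves this system of isomorphisms, and put $P_0=E_0\cap P$. Then $G\le E_0$, so $E_0=P_0G$.

An element $x\in P$ lies in $P_0$ exactly when, for each type $D$, the elements $x_f$ with $f$ of type $D$ agree in $N/D$ modulo the centre. Taking their differences gives a $Y$-equivariant embedding
\[
A:=P_0/\widehat N\ \longrightarrow\ C:=\prod_DC_D,\qquad C_D=\Bigl(\prod_{f\text{ of type }D}Z_f\Bigr)\Big/Z_D,
\]
where $Z_D=\mathbf Z(N/D)$ is embedded diagonally. The group $\widehat G/\widehat N$ is a complement to $A$ in $E_0/\widehat N$. So it remains to bound the number of conjugacy classes of complements, which is $|\HH^1(Y,A)|$.

Call $B\in\mathcal B$, and the flags on it, \emph{large} if $|B|\ge\log^6n$, and \emph{small} otherwise. The large flags make little contribution to $A$, while the small flags form few orbits.

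\begin{proposition}\label{prop:H1}
We have $\log|\HH^1(Y,A)|=O(kn(\log n)^{-1/4})$.
\end{proposition}

\begin{proof}
The kernel of $\HH^1(Y,A)\to\HH^1(Y,C)$ is a quotient of $(C/A)^Y$. Let $\tilde A$ be the preimage of $A$ in $\prod_fZ_f$. The elements of $(C/A)^Y$ are the $Y$-invariant cosets of $\tilde A$. Apply Lemma~\ref{lem:invariant} to the disjoint union of the $Z_f$, with $H=\tilde A\rtimes Y$ and $K=\tilde A$. By \eqref{eq:sum}, the kernel satisfies the required bound.

Define $C_1$ in the same way as $C$, but using only the large flags. Let $C_0$ be the kernel of the projection $C\to C_1$, and let $A_1$ be the image of $A$ in $C_1$. As $Y$ has $d$ generators, the image of $\HH^1(Y,A)$ in $\HH^1(Y,C)$ has order at most
\[
|\HH^1(Y,A_1)|\cdot|\HH^1(Y,C_0)|\le|A_1|^d\,|\HH^1(Y,C_0)|.
\]

\smallskip
\noindent\textsc{Large flags.} Let $B$ be large, and put $b=|B|$. Call a flag on $B$ \emph{light} if it comes from a submodule of dimension at most $\sqrt b$, and \emph{heavy} otherwise. There are at most $\sqrt b$ heavy flags on $B$.

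Choose light flags on $B$ one at a time, so that each makes the intersection of the chosen kernels in $N^B$ smaller. Each choice enlarges the fixed space of this normal subgroup in $\mathbb QB$, and so at least doubles its number of orbits on $B$. Thus the process stops after at most $\log b$ choices. By Theorem~\ref{known}(4), the image of $N^B$ in the product of the $Q_f$ with $f$ light has order $2^{O(\sqrt b\log^2b)}$.

For each type that has a large flag, fix a large reference flag, and take it to be light if possible. The image in $C_1$ of an element $x\in P_0$ is determined by the $x_f$ with $f$ light, together with one element of $Z_f$ for each heavy $f$. That element is the difference between $x_f$ and the value at the reference flag. Hence
\[
\log|A_1|=O\Bigl(\sum_{B\text{ large}}\sqrt{|B|}\log^2|B|\Bigr)=O(n/\log^2n),
\]
and $\log|A_1|^d=O(n/\log n)$.

\smallskip
\noindent\textsc{Small flags.} The module $C_0$ has one direct factor for each type $D$. If $D$ has a large flag, this factor is the product of the $Z_f$ over the small flags of type $D$. By Shapiro's lemma, each orbit of such small flags contributes a factor $\HH^1(Y_f,Z_f)$ to $\HH^1(Y,C_0)$. By \eqref{eq:length}, this has order $2^{O((n/\kappa)\log n)}$.

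If $D$ has no large flag, then the factor is $C_D$, and the orbit of $D$ contributes $\HH^1(Y_D,C_D)$. Shapiro's lemma and the long exact sequence give an exact sequence
\[
\prod_f\HH^1(Y_f,Z_f)\longrightarrow\HH^1(Y_D,C_D)\longrightarrow\HH^2(Y_D,Z_D)\longrightarrow\prod_f\HH^2(Y_f,Z_f).
\]
Here $f$ runs over representatives of the $Y_D$-orbits of flags of type $D$, and the last map is restriction. By Lemma~\ref{lem:length}(4) and \eqref{eq:length}, its kernel has order $2^{O((n/\kappa)\log^2n)}$.

There are at most $k\log^6n$ orbits of small flags. Therefore
\[
\log|\HH^1(Y,C_0)|=O(kn\log^8n/\kappa)=O(kn/\log n).\qedhere
\]
\end{proof}

We can now prove both parts of the counting theorem.

\begin{proof}[Proof of Theorem~\ref{main3}]
Proposition~\ref{prop:top}, Lemma~\ref{lem:E} and Propositions~\ref{prop:pi} and~\ref{prop:H1} record $\widehat G$ up to conjugacy. The largest cost is $O(kn/\sqrt{\log\kappa})$, and $\log\kappa\ge\log\log n$. This proves (1).

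For (2), let $R\le\Sym(\Omega)$ have at most $k$ orbits. By Theorem~\ref{known}(5), we may assume that $R$ has at most $\log n$ generators. Each $2$-closed overgroup of $R$ then has the same orbitals as some $G\ge R$ satisfying Notation~\ref{not}. We repeat the description above, but we may no longer relabel the points. We check that each relabelling can be paid for using $R$.

The orbits of $G$, the block systems in the chains, and $\mathcal B$ give $O(\log n)$ partitions of $\Omega$, all of them $R$-invariant. By Lemma~\ref{lem:partition}, they take $O(k\log^3n)$ bits.

In Case 1 of Proposition~\ref{prop:top}, the labelling of $\Lambda'$ is obtained by transporting a labelling inside one block of $\Lambda$ to the others, using arbitrary elements of $G$. So it suffices to record it inside one block $\nu$ from each $R$-orbit on $\Lambda$, and to transport by $R$. Choose a subgroup $S$ of $R_\nu$, with at most $\log n$ generators, that has the same orbits as $R_\nu$ on the members of $\Lambda'$ inside $\nu$. The labelling inside $\nu$ is determined by the images of these generators in $X$, and by the label of one member of each $S$-orbit. Over all steps, this takes $O(kn^{2/3}\log^2n)$ bits.

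In Case 2, and also for $\mathcal B$, we need an identification of a recorded coset space with an actual set of blocks. This identification is $R$-equivariant, so it is determined by one value on each $R$-orbit. In Case 3, the group $K'$ is determined by the partition of $\Lambda$ and by the relation on $\Lambda'$ of having the same stabiliser in $K'$. Both are $R$-invariant, so Lemma~\ref{lem:partition} applies.

In Lemma~\ref{lem:E}, record the identification with $B$ for one member of each $R$-orbit in $B^Y$, and choose the rest of the transversal by transporting with $R$. This takes $O(k\kappa\log\kappa)$ bits. In Proposition~\ref{prop:pi}, the relation $\equiv$ is invariant under $R\times\prod_Q\Aut(Q)$, which has at most $k\kappa$ orbits on $\Theta$. So Lemma~\ref{lem:partition} records $\equiv$ itself.

Finally, Proposition~\ref{prop:H1} gives the $A$-conjugacy class of $\widehat G/\widehat N$. If a complement and its conjugate by $a\in A$ both contain the image of $R$, then $a$ is fixed by $R$. So at most $|C^R|$ possibilities remain. The elements of $C^R$ are the $R$-invariant cosets of $\prod_DZ_D$ in $\prod_fZ_f$. By Lemma~\ref{lem:invariant} and \eqref{eq:sum}, applied with $R$, there are $2^{O(kn(\log n)^{-1/4})}$ of them.
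\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BG}]
For $G>R$, a proportion $2^{e(G)-e(R)}$ of the $R$-invariant graphs are $G$-invariant. This gives the lower bound. For the upper bound, sum over the $2$-closed overgroups and use Theorem~\ref{main3}(2).
\end{proof}

\section{Graphs whose automorphism group is not semiregular}\label{sec:graphs}

A group with $k$ orbits that is not semiregular may have only about $n$ fewer orbitals than a semiregular one. So the bound $2^{o(kn)}$ is not directly sufficient when $k$ is large. We shall apply it only to the orbits on which semiregularity fails.

\begin{definition}
Let $G$ have orbits $\Delta_1,\dots,\Delta_k$, of lengths $q_1,\dots,q_k$. Two orbits, possibly equal, are \emph{partners} if all the points in their union have the same stabiliser. Fix a largest set of mutual partners, which may be empty, and call the remaining orbits \emph{exceptional}. The \emph{defect} of $G$ is the number of exceptional orbits.
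\end{definition}

The defect is $0$ exactly when $G$ is semiregular. Let $r_{ij}$ be the number of orbitals in $\Delta_i\times\Delta_j$. Each of them has size divisible by $q_i$ and by $q_j$, so $r_{ij}\le\gcd(q_i,q_j)$.

\begin{lemma}\label{lem:defect}
Let $G\le\Sym(n)$ have $k$ orbits and defect $u$, and let $n_1$ be the number of points in exceptional orbits.
\begin{enumerate}
\item If $\Delta_i$ and $\Delta_j$ are not partners, then $r_{ij}\le\frac38(q_i+q_j)$.
\item We have $kn-r(G)\ge\max\{un/4,\,kn_1/8\}$.
\item If $u<k$ and the non-exceptional orbits have length $q'$, then $|\norm{\Sym(n)}G:G|\ge(k-u)!\,(q')^{k-u-1}$.
\item The $2$-closed subgroups of $\Sym(n)$ of defect $u$ form at most $2^{o((u+1)n)}$ conjugacy classes.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q_i\ne q_j$, then $\gcd(q_i,q_j)\le(q_i+q_j)/3$. If $q_i=q_j$ and $\alpha\in\Delta_i$, then the number of points of $\Delta_j$ fixed by $G_\alpha$ is $0$ or a divisor of $q_j$. It equals $q_j$ only for partners. So otherwise $G_\alpha$ has at most $3q_j/4$ orbits on $\Delta_j$. This proves (1).

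Let $\nu_i$ be the number of orbits that are not partners of $\Delta_i$. Then $\nu_i=u$ if $\Delta_i$ is not exceptional. If it is exceptional, then it has at most $\min\{u,k-u\}$ partners, so $\nu_i\ge\max\{u,k/2\}$. By (1),
\[
kn-r(G)=\sum_{i,j}\Bigl(\frac{q_i+q_j}2-r_{ij}\Bigr)\ge\frac14\sum_iq_i\nu_i,
\]
and (2) follows.

On the union of the non-exceptional orbits, $G$ induces a semiregular group of order $q'$. Its centraliser there has order $(k-u)!(q')^{k-u}$. Extended by the identity on the other points, this group centralises $G$ and contains at most $q'$ elements of $G$. This gives (3).

The non-exceptional orbits are isomorphic $G$-sets. If $G$ is $2$-closed, then deleting all but one of them leaves a $2$-closed group with at most $u+1$ orbits. We recover $G$ from this group by duplicating one orbit. So (4) follows from Theorem~\ref{main3}(1).
\end{proof}

We next show that a given semiregular group is almost always the full automorphism group. For fixed $k$, almost all $k$-Cayley graphs were shown to have this property in \cite{GSX}. Here we need an exponential error term that is uniform in $k$.

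\begin{proposition}\label{prop:labelled}
Let $R\le\Sym(n)$ be semiregular with $k\ge2$ orbits. The proportion of $R$-invariant graphs, or digraphs, whose automorphism group is larger than $R$ is at most $2^{-n/32+o(n)}$.
\end{proposition}

\begin{proof}
Put $q=|R|$, and let $G>R$ be $2$-closed. Call two $R$-orbits \emph{linked} if they are $G$-orbits and are partners for $G$. Let a largest set of mutually linked $R$-orbits have size $k-u$. Then $u\ge1$. On the union of these $k-u$ orbits, $G$ induces the same group as $R$. So $G$ is determined by the $2$-closed group that it induces on the other $u$ orbits together with one of the linked orbits, if there is one. By Theorem~\ref{main3}(2), there are at most $k^{u+1}2^{o((u+1)n)}=2^{o(un)}$ groups $G$ with a given value of $u$.

Each $R$-orbit fails to be linked to at least $u/2$ other $R$-orbits. So there are at least $ku/4$ pairs $\{\Delta,\Delta'\}$ of distinct unlinked $R$-orbits. For each such pair, we look for $q/4$ orbits of $R$ on $2$-subsets that are not $G$-orbits.
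\begin{itemize}
\item If $\Delta$ and $\Delta'$ are $G$-orbits, then by Lemma~\ref{lem:defect}(1) we find them among the $q$ orbits joining $\Delta$ to $\Delta'$.
\item If $\Delta\cup\Delta'$ is not $G$-invariant, then none of those $q$ orbits is a $G$-orbit.
\item If $\Delta\cup\Delta'$ is a single $G$-orbit, take the $R$-orbits on $2$-subsets lying inside $\Delta$ or inside $\Delta'$. There are at least $q-1$ of them, which is enough unless $q=1$. When $q=1$ we discard these pairs, of which there are at most $u/2$.
\end{itemize}
Different pairs give different orbits. So at least $un/16-u$ orbits of $R$ on $2$-subsets are not $G$-orbits, and the same is true for ordered pairs. A $G$-orbit containing one of them contains at least two. Hence the proportion of $R$-invariant graphs or digraphs that admit $G$ is at most $2^{-un/32+u}$. Now sum over $G$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
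For $G\le\Sym(n)$, the number of isomorphism classes of graphs whose automorphism group is conjugate to $G$ equals the number of labelled graphs with automorphism group $G$, divided by $|\norm{\Sym(n)}G:G|$. The same holds for digraphs.

The semiregular subgroups of $\Sym(n)$ isomorphic to a given group $R$ of order $q$ are all conjugate, and their normalisers have order $k!\,q^k|\Aut(R)|$. Each of them preserves $2^{q\binom k2+k(\mathbf c(R)-1)}$ graphs and $2^{kn-k}$ digraphs. By Proposition~\ref{prop:labelled}, the classes with semiregular automorphism group are therefore counted by the formulas in the theorem. It remains to show that the other classes are negligible. We use the bound $|\Aut(R)|\le2^{\log^2n}$.

\smallskip
\noindent\textsc{Graphs.} Let $\mathbf c^*$ be the maximum of $\mathbf c(R)$ over the groups of order $q$, and put $e^*=q\binom k2+k(\mathbf c^*-1)$. The main term is at least $2^{e^*-\log^2n}/(k!\,q^{k-1})$.

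Every transitive group $T$ of degree $q$ has $e(T)\le\mathbf c^*-1$. This is clear if $T$ is regular. If $q$ is odd, each orbit on $2$-subsets is a graph of even valency, so $e(T)\le(q-1)/2=\mathbf c^*-1$. If $q$ is even and $T$ is not regular, then $e(T)\le3q/4-1$ by Lemma~\ref{lem:defect}(1), while the dihedral group of order $q$ shows that $\mathbf c^*\ge3q/4$.

Let $G$ be $2$-closed, with $k$ orbits of length $q$ and defect $u\ge1$. At least $ku/4$ pairs of distinct orbits are not partners. By Lemma~\ref{lem:defect}(1), it follows that $e(G)\le e^*-un/16$. By parts (3) and (4) of that lemma, the number of classes of graphs arising from such groups is at most
\[
2^{o(un)}\cdot\frac{2^{e^*-un/16}}{(k-u)!\,q^{k-u-1}}\le\frac{2^{e^*}}{k!\,q^{k-1}}\cdot n^u\,2^{-un/16+o(un)}.
\]
Summing over $u$ gives at most $2^{-n/16+o(n)}$ times the main term.

\smallskip
\noindent\textsc{Digraphs.} Let $G$ be $2$-closed, with exactly $k$ orbits and defect $u\ge1$, and put $\delta=kn-r(G)$. By Lemma~\ref{lem:defect}(2), $\delta\ge un/4$. So there are $2^{o(\delta)}$ conjugacy classes of such groups with a given value of $\delta$. Each group preserves $2^{kn-k-\delta}$ digraphs. We claim that
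\begin{equation}\label{eq:gauge}
|\norm{\Sym(n)}G:G|\ge k!\,q^k\,2^{-o(\delta)}.
\end{equation}
If $n_1\ge n/2$, then $\delta\ge kn/16$, and $k!\,q^k\le n^k=2^{o(\delta)}$. Otherwise the non-exceptional orbits have length
\[
q'\ge q(1-n_1/n)\ge q\,4^{-n_1/n}.
\]
Then Lemma~\ref{lem:defect}(3) bounds the index below by $k!\,q^kn^{-u-1}4^{-kn_1/n}$. As $kn_1\le8\delta$, this proves \eqref{eq:gauge}.

Thus the classes of digraphs whose group is not semiregular number at most the main term multiplied by $\sum_{\delta\ge n/4}2^{-\delta+o(\delta)}=2^{-n/4+o(n)}$.
\end{proof}

The remaining two results follow quickly. In both we use the following observation. Suppose that $R\le\Sym(n)$ has $t$ generators and at most $k$ orbits, and let $\Gamma$ be a graph or digraph on the same points. The centraliser of $R$ has order at most $n^k$. So at most $n^k|\Aut(\Gamma)|^t$ permutations conjugate $R$ into $\Aut(\Gamma)$. Hence
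\begin{equation}\label{eq:copies}
\text{at most $n^k|\Aut(\Gamma)|^{t-1}$ of the $R$-invariant graphs or digraphs are isomorphic to $\Gamma$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose a permutation whose cycle lengths attain $g=g(n,k)$. The group that it generates has $g$ orbitals. So \eqref{eq:copies} gives at least $2^{g-k}/n^k$ classes, and $k\log n=o(n+k^2)$.

For the upper bound, put $\delta_0=kn-g$. Then $\delta_0\le n+k^2$. This is clear for $k=1$; for $k\ge2$, take $k-1$ parts equal to $\lfloor n/(k-1)\rfloor$ and at most one further part. Let $G$ be $2$-closed with at most $k$ orbits, and put $\delta=kn-r(G)$. Then $\delta\ge\delta_0$, and by Lemma~\ref{lem:defect}(2) the defect of $G$ is at most $4\delta/n$. By Lemma~\ref{lem:defect}(4), the number of classes of digraphs is at most
\[
\sum_{\delta\ge\delta_0}2^{kn-\delta+o(\delta+n)}=2^{g+o(n+k^2)}.\qedhere
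\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
As $q$ is odd, a semiregular group of order $q$ has fewer than $kn/2$ orbits on $2$-subsets. Regular groups are $2$-closed, so by Theorem~\ref{main3}(1) there are $2^{o(n)}$ groups of order $q$. Hence there are at most $2^{kn/2+o(n)}$ classes of $k$-Cayley graphs.

Put $v=n/(2k-1)$, which is even. Let $R$ be the dihedral group of order $2v$. Let it act regularly on $k-1$ orbits, and on one more orbit as the regular dihedral group $R/\mathbf Z(R)$ of order $v$. Then
\[
e(R)\ge2v\binom{k-1}2+(k-1)v+\frac{3n}4-k=\frac{kn}2+\frac v4-k.
\]
By \cite{XZ1}, almost all Cayley graphs on a large dihedral group have no automorphisms beyond that group. So, in almost every $R$-invariant graph, each $R$-orbit induces a subgraph whose automorphism group is regular. The valency of an $R$-orbit includes a sum of at least $v/2$ independent indicator variables belonging to that orbit alone. So the $k$ valencies are also almost always distinct.

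A graph with both properties has exactly $k$ orbits and at most $n^k$ automorphisms. By \eqref{eq:copies}, such graphs form at least $2^{kn/2+v/4-O(k\log n)}$ isomorphism classes. This is exponentially more than the number of $k$-Cayley graphs.
\end{proof}

We have not determined the typical automorphism group of an undirected graph with $k$ orbits of unrestricted lengths. Proposition~\ref{prop:false} shows that the answer depends on the arithmetic of $n$ and $k$.

\end{document}
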